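# Marginal Stability of the Ductile Regime: Diverging Avalanches in Disordered Two-Phase Solids

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of two-phase spring networks show a reentrant brittle–ductile–brittle transition. The avalanche exponent τ is about 2.3 in the brittle regimes and about 1.75, with an exponential cutoff, in the ductile regime. Here we prove what these statistics can be in the limit of large size. Under antiplane loading, for any composition and any mismatch between the phases, the number of avalanches is subextensive as long as the crack sizes have a bounded fifth moment. An exponent above 2 then requires a vanishing damage density. When the tough phase is unbreakable and percolates, the damage is extensive and the mean avalanche size diverges. The ductile regime is therefore critical at every such composition, with τ ≤ 2. The same holds for anisotropic central-force networks under in-plane loading when the fragile phase is dilute. For the isotropic network of the simulations, with a dilute fragile phase, we prove the weaker result that the cutoff diverges with system size. The value 1.75 itself is not derived.

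## I. INTRODUCTION

Concrete, bone and engineered composites combine a phase that fails early with one that fails late. Such a mixture can break gradually even though each constituent is brittle. Damage advances in avalanches, which are recorded as acoustic emission, and the exponent of their size distribution, $P(s)\sim s^{-\tau}$, is widely used to classify the fracture process [2].

Analytical knowledge of τ comes mostly from fibre bundles. Global load sharing gives $\tau=5/2$ [3], and a critical fraction of unbreakable fibres changes this to $9/4$ [4]. The corresponding transition under local load sharing has been studied numerically [5]. Two-phase spring networks, in which elasticity decides how load is shared, have been studied by simulation. Noguchi and Yukawa [6] enclosed breakable springs in an unbreakable frame and found a cutoff that depends on the frame. Senapati, Banerjee and Rajesh [1] mixed the phases at random on a $100\times100$ lattice. They found a reentrant transition as the tough fraction grows, with τ switching between 2.3 and 1.75. At large fractions of unbreakable springs, they attributed the limit on avalanche size to the isolation of the fragile regions.

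Work on glasses suggests a different picture. Building on the stability argument of Efros and Shklovskii [7], Müller and Wyart [8] argued that long-range interactions deplete the nearly unstable elements, so that avalanches become rare and large. Lin *et al.* [9,10] developed this idea for amorphous plasticity. They predicted, and observed numerically, a diverging mean size and $\tau<2$ below yield. A similar depletion appears in simulations of a damage model [11]. These scaling arguments treat the elements as independent and use the interaction of a homogeneous medium. In a fracturing network the interaction changes with every failure, and it depends on a correlated damage pattern that is not known explicitly.

Does the difference between the two classes of exponent survive in a large solid? Can the microstructure fix the cutoff? In the present work we address these questions by turning the stability argument into a proof for spring networks. No independence is assumed for the damage, and no weak-coupling expansion is made. We show that if a positive fraction of springs could trigger avalanches, each trigger would break infinitely many springs on average, which is impossible because a spring breaks only once.

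## II. MODEL

### A. The spring networks

We use an $L\times L$ periodic square lattice with $N=L^2$ sites. A displacement $u$ gives element $i$, located at $x_i$, the strain $(Bu)_i$. A uniform macroscopic strain ξ gives it the strain $a_i(\xi)$. There are two geometries.

* **Antiplane.** The displacement is scalar, the elements are nearest-neighbour springs, and ξ is a vector. This is the random fuse model.
* **In-plane.** The displacement is a vector and ξ is a symmetric tensor. Extensional springs join nearest and next-nearest neighbours. The *isotropic network* of Ref. [1] also has rotational springs between adjacent bonds, and has Poisson's ratio $\nu>0$. The *central-force network* has no rotational springs. It is anisotropic unless the axial force constant is twice the diagonal one.

"Spring" alone means an extensional spring. At load ε the strains are $e=\epsilon a+Bu$, where $a=a(\xi_0)$ and $\xi_0$ is fixed so that $a_b=1$ on vertical springs. The displacement minimises

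$$\tfrac12\sum_i k_ie_i^2 .\tag{1}$$

Intact elements have stiffness $k_i\in[k_-,k_+]$ with $k_->0$, and broken elements have $k_i=0$. We write the equilibrium strains of intact elements as $\epsilon g_i$. The quantity $W=\sum k_ig_i^2$ is at most $CN$ and can only decrease with damage. Throughout, $c$ and $C$ are positive constants independent of $L$.

A *stress* is a field σ that vanishes on broken elements. It is *equilibrated* if $B^\top\sigma=0$.

### B. Modelling of two-phase solids

Each spring is independently tough with probability $r$ in the antiplane network. In the in-plane networks the phases are drawn site by site, as in Ref. [1], and each site passes its phase to the elements assigned to it. The fragile-to-tough stiffness ratio is α. The tough-to-fragile ratio of mean thresholds is β, with $\beta=\infty$ for an unbreakable tough phase.

Given the phases, the thresholds $t_b>0$ are independent. For each breakable phase, the hazard rate $h$ (density divided by survival probability) is continuous and positive on $[0,\infty)$. A Gaussian conditioned to be positive is an example.

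Put $z_b=\operatorname{sign}g_b$ in the antiplane case, $z_b=1$ in the in-plane case, and $\gamma_b=z_bg_b$. Spring $b$ fails when $\epsilon\gamma_b$ reaches $t_b$. Its failure removes the set $J_b$, consisting of $b$ and its intact rotational springs.

The load is raised until one spring, the *trigger*, fails. At fixed load the network is then equilibrated and all overloaded springs are removed together. These sweeps continue until no spring is overloaded. The number $s$ of springs lost is the avalanche size.

For loads up to $\epsilon_*$, let $n(s)$ count avalanches of size $s$, and put $n=\sum n(s)$ and $D=\sum s\,n(s)$. We define

$$P(s)=\frac{\mathbb E\,n(s)}{\mathbb E\,n},\qquad \bar s=\frac{\mathbb E D}{\mathbb E\,n},\qquad d=\frac{\mathbb E D}{N}.\tag{2}$$

The setting differs from Ref. [1] in using linear kinematics, periodic boundaries and a vanishing strain step.

### C. Cracks

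A *block* is a plaquette in the antiplane case and a $3\times3$ array of sites in the in-plane case. On $\mathbb Z^2$, a strain field has the form $Bu$ if and only if it has this form on every block. For the in-plane networks this holds because each unit cell is rigid. Displacements on successive blocks can be matched by rigid motions, first along strips of height two and then from strip to strip.

Since $B$ has rational entries, this *compatibility* condition can be written $Te=0$. Here $T$ is a translation-invariant integer matrix, each row of which involves one block. In the antiplane case the rows are the circulations around plaquettes. Fix $\Lambda\ge\max(2,\|T\|^2)$.

Two broken elements are neighbours if they share a block, and a *crack* $H$ is a connected set of broken elements that is maximal. Put $\kappa(j)=j^2$ in the antiplane case and $\kappa(j)=\Lambda^j$ in the in-plane case. Let $\kappa_i=\kappa(|H|)$ for $i\in H$, and $\kappa_i=0$ for intact $i$. A state is **$A$-diffuse** if

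$$\sum_i\kappa_i^2\le AN .\tag{3}$$

In the antiplane case this reads $\sum_H|H|^5\le AN$.

## III. RESULTS

### A. Effect of composition on the avalanche distribution

All limits are $L\to\infty$ with the other parameters fixed. Let $n_A$ count the avalanches that start from an $A$-diffuse state at a load not exceeding $\epsilon_*$.

**Theorem 1.** *In the antiplane network, $\mathbb E\,n_A=o(N)$ for all $r$, α, β, $A$ and $\epsilon_*$.*

Suppose loading is stopped at $\epsilon_*$ or when Eq. (3) first fails. If the recorded avalanches obey $P(s)\le Cs^{-\tau}$ with $\tau>2$, their mean size is bounded. Theorem 1 then shows that they break only $o(N)$ springs in expectation. This remains true if the last avalanche is discarded, or if only failures in one phase are counted.

**Theorem 2.** *Let $\beta=\infty$, and consider either*

*(a) the antiplane network, with $1/2<r<1$ and any α; or*

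*(b) an anisotropic central-force network, with $\alpha=1$ and $r_0<r<1$, where $r_0<1$ depends only on the network.*

*For every $\epsilon_*>0$,*

$$\mathbb E\,n=o(N),\qquad \liminf d>0,\qquad \bar s\to\infty .$$

*In particular, avalanches of bounded size carry a vanishing fraction of the damage, and no bound $P(s)\le Cs^{-\tau}$ with $\tau>2$ holds uniformly in $L$.*

The range in (a) is the whole range in which the tough bonds percolate.

**Theorem 3.** *For the isotropic network with $\alpha=1$ and $\beta=\infty$, there is $r_0<1$ such that, for $r_0<r<1$,*

$$\liminf\bar s\ge c\,\epsilon_*^{-2/3}\qquad(0<\epsilon_*\le1),$$

*with $c$ independent of $\epsilon_*$. Moreover, $\sum_ss^4P(s)\to\infty$ for every $\epsilon_*>0$. Hence $P(s)$ has no exponential cutoff that is independent of $L$.*

Section III B bounds the number of failures that a trigger can cause. Section III C computes the long-range interaction in an arbitrary stationary damage pattern and compares it with this bound. Sections III D and III E complete the proofs.

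### B. Effect of a single failure

#### 1. Microstructure of damage

Broken elements store no energy, so their strains must be controlled separately. Let $\partial H$ be the set of intact elements that share a block with $H$.

**Lemma 1.** *Let $e$ be compatible and let $H$ be a finite crack, with $|H|\le cL$ on the torus. One can add a field $Bv$ supported on $H$, with $v$ of finite support, so that*

$$\sum_{i\in H}e_i^2\le C\kappa(|H|)\sum_{i\in\partial H}e_i^2 .\tag{4}$$

*The new values on $H$ are linear functions of those on $\partial H$.*

*Proof.* Rows of $T$ that involve $H$ involve no other broken element. They read $T_He_H=-T_{\partial H}e_{\partial H}$. Replace $e_H$ by the solution of least norm. We need a lower bound on the least non-zero eigenvalue of $T_H^\top T_H$.

In the antiplane case, $T_HT_H^\top$ is the Laplacian of a connected graph with $j=|H|$ edges, so this eigenvalue is at least $1/[j(j+1)]$. In the in-plane case, the product of the non-zero eigenvalues is, up to sign, a coefficient of the characteristic polynomial. It is therefore a positive integer. Each eigenvalue is at most Λ, so the least is at least $\Lambda^{-j}$. This proves Eq. (4).

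The change in $e$ is compatible and supported on $H$, so it equals $Bv$ on $\mathbb Z^2$. Outside a box containing $H$, $v$ is a rigid motion, which we subtract. ∎

We call this operation *filling*. A field given only on intact elements is called compatible if it has a compatible completion. Each intact element belongs to a bounded number of sets $\partial H$. For a union $\mathcal H$ of filled cracks, Hölder's inequality therefore gives

$$\sum_{\mathcal H}|e_i|\le C\Big(\sum_{\mathcal H}\kappa_i\Big)^{1/2}\Big(\sum_{\partial\mathcal H}e_i^2\Big)^{1/2},\qquad
\sum_{\mathcal H}|e_i|^{4/3}\le C\Big(\sum_{\mathcal H}\kappa_i^2\Big)^{1/3}\Big(\sum_{\partial\mathcal H}e_i^2\Big)^{2/3}.\tag{5}$$

#### 2. Load redistribution

For a field $m$ supported on intact elements, let $Gm=Bw$, where $w$ minimises $\frac12\sum k(Bw)^2-\sum m\,Bw$. The matrix $k^{1/2}Gk^{1/2}$ is an orthogonal projection. Hence $|G_{ij}|\le1/k_-$ on intact elements, and

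$$Gm\ \text{is compatible},\qquad kGm-m\ \text{is equilibrated},\qquad \sum k(Gm)^2\le\sum m^2/k .\tag{6}$$

Let $\ell_b$ be the size of the crack that would contain $b$ after its failure.

**Lemma 2.** *If $\ell_b\le cL$, the failure of $b$ changes $g$ on the surviving elements by $Gm^b$. Here $G$ refers to the state before the failure, $m^b$ is supported on $J_b$, and*

$$|m^b|\le C\kappa(\ell_b)\,|g|_{J_b},\qquad \sum_i m^b_ig_i\ge k_-g_b^2 ,\tag{7}$$

*where $|g|_{J_b}$ is the Euclidean norm on $J_b$.*

*Proof.* Let $k'$ be the new stiffness. Let $\delta=Bw$ be the change in $g$, filled on the new crack. Equilibrium before and after the failure gives $B^\top k'\delta=B^\top(k-k')g$. Pairing with $w$ gives

$$\sum k'\delta^2=\sum_{J_b}kg\delta .$$

By Eq. (4), $|\delta|_{J_b}^2\le C\kappa(\ell_b)\sum k'\delta^2$. Together these give $|\delta|_{J_b}\le C\kappa(\ell_b)|g|_{J_b}$.

Put $m^b=(k-k')(g+\delta)$. Then $B^\top k\delta=B^\top m^b$, so $\delta=Gm^b$. Finally, $\sum m^bg=\sum_{J_b}kg^2+\sum k'\delta^2\ge k_-g_b^2$. ∎

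#### 3. Triggering of avalanches

Let $M_b$ be the largest value of $\epsilon\gamma_b$ over all equilibria visited so far, including those inside avalanches. The history of failures constrains each threshold separately. For an intact spring the only constraint is $t_b>M_b$. Given the history, the intact thresholds are therefore independent, with hazard rate $h$ above $M_b$.

We say that $b$ is *at record* if $\epsilon\gamma_b=M_b$. A breakable spring at record triggers an avalanche at rate $h(\epsilon\gamma_b)\gamma_b$ per unit load. All other springs have rate zero.

Fix $A$ and a large number $K$. A breakable spring at record is called **active**, written $\chi_b=1$, if the state is $A$-diffuse and

$$\epsilon\ge1/K,\qquad \gamma_b\ge1/K,\qquad |g|_{J_b}\le K,\qquad \ell_b\le K .$$

Otherwise $\chi_b=0$. Let $W_0$ and $W_*$ be the values of $W$ at loads $0$ and $\epsilon_*$.

**Lemma 3.** *With $[y]_+=\max(y,0)$,*

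$$\frac1N\,\mathbb E\int_0^{\epsilon_*}\!d\epsilon\sum_{b\ne b'}\chi_b\chi_{b'}\big[z_{b'}(Gm^b)_{b'}\big]_+\le C_K .\tag{8}$$

*Also, for every $\Theta>0$, with $h_\Theta$ the maximum of the hazard rates on $[0,\Theta]$,*

$$\frac{\mathbb E\,n_A}N\le\frac{\epsilon_*^2\,\mathbb E(W_0-W_*)}{k_-\Theta^2N}+\frac{h_\Theta}N\,\mathbb E\int_0^{\epsilon_*}\!d\epsilon\sum_b\chi_b\gamma_b+\frac{C_{A,\Theta}}{\sqrt K}.\tag{9}$$

*Proof.* An active spring $b$ triggers at a rate of at least $c_K$. Its failure raises the strain of another active spring $b'$ by at least $\epsilon\Delta$, where $\Delta=z_{b'}(Gm^b)_{b'}$. By Lemma 2, $|\Delta|\le C_K$. Since $b'$ is at record, it fails in the next sweep with conditional probability at least

$$1-\exp\Big(-\int_{\epsilon\gamma_{b'}}^{\epsilon\gamma_{b'}+\epsilon[\Delta]_+}h\Big)\ge c_K[\Delta]_+ .$$

There are at most $4N$ springs and each fails at most once. This gives Eq. (8).

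For Eq. (9), note that the failure of $b$ lowers $W$ by at least $k_bg_b^2$, because the old displacement is an admissible trial field. A trigger with threshold above Θ thus lowers $W$ by at least $k_-\Theta^2/\epsilon_*^2$. This gives the first term.

Every other trigger occurs at a rate of at most $h_\Theta\gamma_b$. The active ones give the second term. For any set $E$ of intact springs, $\sum_E\gamma_b\le C(N|E|)^{1/2}$. Loads below $1/K$ and springs with $\gamma_b<1/K$ therefore contribute $O(N/K)$. The springs with $|g|_{J_b}>K$ number $O(N/K^2)$. Those with $\ell_b>K$ adjoin a crack of size at least $cK$, so by Eq. (3) they number $O(AN/K)$. These contributions make up the last term. ∎

### C. Effect of distant failures

#### 1. The infinite network

At load ε, record the phases, $k$, $z$, χ, the sources $m^b$ of active springs, and the values of $g$ and $G$ on intact elements. Let $\mu_L$ be the law of these data, restricted to $A$-diffuse states and integrated over $0\le\epsilon\le\epsilon_*$. It is translation invariant and has mass at most $\epsilon_*$.

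The field $g$ has bounded second moment and all other data are bounded. Every subsequence therefore has a further subsequence that converges locally to a stationary measure μ on $\mathbb Z^2$. We decompose μ into ergodic components. In a component, $\langle X\rangle$ denotes the expectation of the sum of $X$ over the elements assigned to one site.

Almost every component has the following properties.

* **(P1)** All cracks are finite, $\langle\kappa^2\rangle<\infty$, and $\langle kg^2\rangle<\infty$.
* **(P2)** The field $g$ is compatible and $kg$ is equilibrated.
* **(P3)** Equation (6) holds for finitely supported $m$. For active springs, Eq. (7) holds and $\gamma_b\ge1/K$.
* **(P4)** $\big\langle\chi_b\sum_{b'\ne b}\chi_{b'}[z_{b'}(Gm^b)_{b'}]_+\big\rangle<\infty$.

Indeed, the bounds pass to the limit by Fatou's lemma, and the other statements are closed local conditions. By stationarity, Eq. (5) also holds with averages in place of sums.

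The marginal of μ on the phases is dominated by a multiple of their product law, which is ergodic. The phases therefore keep that law in almost every component.

We now fix a component. Nothing else about its damage pattern will be used.

#### 2. The constitutive behaviour

We use the corrector and compensated-compactness methods of homogenisation theory [12]. Since the stiffness vanishes on cracks, we give the proofs.

Let $\mathcal P$ be the closure, in the norm $\langle ke^2\rangle^{1/2}$, of the fields $Bv$ with $v$ bounded and stationary. A stationary square-integrable stress $f$ is equilibrated exactly when $\langle fe\rangle=0$ for all $e\in\mathcal P$. Its mean stress $\bar f$ is defined by $\bar f\cdot\xi=\langle fa(\xi)\rangle$.

Let $\Phi_\xi$ be the element of least norm in $a(\xi)+\mathcal P$. The stress $k\Phi_\xi$ is equilibrated. Its mean stress is $\mathsf C\xi$, where the effective stiffness is defined by $\xi'\cdot\mathsf C\xi=\langle k\Phi_{\xi'}\Phi_\xi\rangle$.

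For fields depending on a scale $R\to\infty$, write $X^R\rightharpoonup\bar X$ if

$$R^{-2}\sum_i\eta(x_i/R)X_i^R\to\int\eta\bar X\qquad\text{for all }\eta\in C_c^\infty(\mathbb R^2).$$

By the ergodic theorem, $X\rightharpoonup\langle X\rangle$ almost surely for an integrable stationary field. Call $X^R$ *bounded* if, for each ρ, the sum of $(X_i^R)^2$ over intact elements with $|x_i|\le\rho R$ is $O(R^2)$.

**Lemma 4.** *The following hold almost surely along a subsequence.*

*(a) If $e^R$ is bounded and compatible, there is a macroscopic displacement $U$, with strain $\bar e$, such that $fe^R\rightharpoonup\bar f\cdot\bar e$ for any given stationary, square-integrable, equilibrated stress $f$.*

*(b) If $\sigma^R$ is a bounded equilibrated stress, there is a divergence-free $\bar\sigma$ such that $\sigma^R\Phi\rightharpoonup\bar\sigma\cdot\xi$ for any given $\Phi\in a(\xi)+\mathcal P$.*

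*Proof.* For an equilibrated stress σ, summation by parts gives

$$\Big|\sum_i\eta(x_i/R)\,\sigma_i(Bu)_i\Big|\le \frac{C_\eta}{R}\,\|\sigma\|\,\|u\| ,\tag{10}$$

where the $\ell^2$ norms are taken over a neighbourhood of the scaled support of η.

(a) Fill $e^R$ and write $e^R=Bu^R$. By (P1) and the Borel–Cantelli lemma, for large $R$ every crack meeting the ball of radius $\rho R$ lies in the ball of radius $2\rho R$. Equation (5) then bounds the local sums of $|e_i^R|^{4/3}$ by $O(R^2)$.

Let $U^R(y)=u^R(Ry)/R$, interpolated linearly on triangles. The strain of a triangle is a fixed linear function of the strains of its sides. By the Poincaré and Korn inequalities, $U^R$ is bounded in $W^{1,4/3}_{\rm loc}$ after a rigid motion is subtracted. A subsequence converges to some $U$, weakly in that space and strongly in $L^2_{\rm loc}$.

For a displacement $RV(x/R)$ with $V$ smooth, the claim follows from the ergodic theorem. By Eq. (10), replacing $u^R$ by this displacement changes the limit by at most $C\|U-V\|_{L^2}$. Letting $V\to U$ proves (a).

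(b) Define $\bar\sigma$ by $\sigma^Ra(\xi)\rightharpoonup\bar\sigma\cdot\xi$, using weak compactness in $L^2_{\rm loc}$. Testing equilibrium against smooth displacements gives $\operatorname{div}\bar\sigma=0$. Equation (10) gives $\sigma^RBv\rightharpoonup0$ for bounded $v$. This extends to $\mathcal P$ by the Cauchy–Schwarz inequality and the ergodic theorem. ∎

**Lemma 5.** *The tensor $\mathsf C$ is positive definite, and $g=\Phi_\xi$ for some ξ.*

*Proof.* Let $\Phi=a(\xi)+Bv$, with $v$ bounded and stationary, and fill it. The uniform field $a(\xi)$ is equilibrated on the complete lattice. It is therefore orthogonal to $Bv$ on average, and to the filling correction on each crack. Hence, by Eq. (5),

$$c|\xi|^2\le\langle a(\xi)^2\rangle=\langle a(\xi)\Phi\rangle\le C|\xi|\langle k\Phi^2\rangle^{1/2}.$$

This proves positivity.

Next apply Lemma 4(a) to $e^R=g$. The filled field is stationary, so $\bar e$ is a constant ξ. Thus $\langle fg\rangle=\bar f\cdot\xi=\langle f\Phi_\xi\rangle$ for every stationary, square-integrable, equilibrated $f$. The choice $f=k(g-\Phi_\xi)$ gives $g=\Phi_\xi$. ∎

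#### 3. The far field

A bounded stationary field $m$ on intact elements has an effective dipole $p$, defined by $p\cdot\xi=\langle m\Phi_\xi\rangle$. For two such fields $m$ and $m'$, put $\mathsf S=\mathsf C^{-1}$, $q=\mathsf Sp$ and $q'=\mathsf Sp'$. For a wave vector ω, let $t$ be a unit vector normal to ω, and put $\mathsf S(t)=(t\otimes t)\cdot\mathsf S(t\otimes t)>0$. Define

$$\Gamma(\omega)=\begin{cases}\dfrac{(\omega\cdot p)(\omega\cdot p')}{\omega\cdot\mathsf C\omega}&\text{(antiplane)},\\[2ex] p'\cdot q-\dfrac{(t\cdot qt)(t\cdot q't)}{\mathsf S(t)}&\text{(in-plane)}.\end{cases}\tag{11}$$

Kernels of this kind, which depend only on the direction of ω, are familiar from homogeneous damage models [13].

**Lemma 6.** *If $\varphi,\varphi'\in C_c^\infty$ have disjoint supports, then almost surely*

$$I_R:=R^{-2}\sum_{i,j}\varphi'(x_i/R)\,m'_iG_{ij}m_j\,\varphi(x_j/R)\ \longrightarrow\ \int\varphi'\,\Gamma(-i\nabla)\varphi .$$

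*Proof.* Put $m^R=\varphi(x/R)m$, $e^R=Gm^R$ and $\sigma^R=ke^R-m^R$. By Eq. (6), Lemma 4 applies and $\bar\sigma\in L^2(\mathbb R^2)$. Taking limits in the identity

$$k\Phi_\xi e^R-\sigma^R\Phi_\xi=m^R\Phi_\xi$$

gives $\bar\sigma=\mathsf C\bar e-\varphi p$. By Lemma 5, $\bar e\in L^2(\mathbb R^2)$.

Compatibility of $\bar e$ and $\operatorname{div}\bar\sigma=0$ now determine $\bar e$ by Fourier transformation. In the antiplane case, $\hat{\bar e}=\omega(\omega\cdot p)\hat\varphi/(\omega\cdot\mathsf C\omega)$. In the in-plane case, $\hat{\bar\sigma}=\lambda\,t\otimes t$, and the condition $t\cdot\hat{\bar e}\,t=0$ gives $\lambda=-(t\cdot qt)\hat\varphi/\mathsf S(t)$. In both cases $p'\cdot\bar e=\Gamma(-i\nabla)\varphi$.

Choose $\Psi\in\mathcal P$ so that $\langle k\Psi e\rangle=\langle m'e\rangle$ for all $e\in\mathcal P$. Then $f=k\Psi-m'$ is equilibrated, and $\bar f\cdot\xi=\langle f\Phi_\xi\rangle=-p'\cdot\xi$. Outside the support of $m^R$, Lemma 4 gives

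$$m'e^R=\sigma^R\Psi-fe^R\rightharpoonup p'\cdot\bar e .$$

Testing with $\varphi'$ gives the stated limit, which does not depend on the subsequence. ∎

We now combine this with the bound (P4). Suppose the component contains active springs. Let $w_b,w'_b\in[0,1]$ be stationary weights, each non-zero on a positive density of active springs. With $\mathbf 1_b$ the indicator of $b$, take

$$m=\sum_b\chi_bw_b\,m^b,\qquad m'=\sum_b\chi_bw'_bz_b\mathbf 1_b .\tag{12}$$

**Proposition 7.** *For these fields, $p\ne0$, $p'\ne0$, and Γ is constant.*

*Proof.* By Lemma 5 and (P3), there is a ξ with $p\cdot\xi=\langle mg\rangle>0$ and $p'\cdot\xi=\langle m'g\rangle>0$.

Take $\varphi,\varphi'\ge0$ with disjoint supports. By Eq. (6), replacing $\varphi(x_j/R)$ by $\varphi(x_b/R)$ on each $J_b$ changes $I_R$ by $O(1/R)$. After this replacement, $I_R$ is a sum over pairs of active springs at distance at least $cR$. The expected sum of its positive terms is at most a constant times the tail of the convergent series in (P4). It tends to zero, so the limit in Lemma 6 is non-positive.

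A multiplier that is homogeneous of degree zero and smooth away from the origin is a constant plus the transform of a principal-value kernel. This kernel is smooth away from the origin, homogeneous of degree $-2$, and has zero mean on circles [14, Ch. III]. We have shown that the kernel of Γ is non-positive away from the origin. Having zero mean, it vanishes, and Γ is constant. ∎

### D. Effect of antiplane loading

*Proof of Theorem 1.* For non-zero $p$ and $p'$, the antiplane symbol in Eq. (11) vanishes when $\omega\perp p$ but does not vanish identically. It is therefore not constant. By Proposition 7, almost no component of any limit μ contains active springs.

Since $\gamma_b\le K$ on active springs, the second term of Eq. (9) tends to zero. Thus

$$\limsup\frac{\mathbb E\,n_A}N\le \frac{C}{\Theta^{2}}+\frac{C_{A,\Theta}}{\sqrt K}.$$

Let $K\to\infty$ and then $\Theta\to\infty$. ∎

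*Proof of Theorem 2(a).* Let $\kappa_i^{\max}\ge\kappa_i$ refer to the state in which every fragile spring is broken. Its cracks are clusters of bond percolation on the dual lattice, with parameter $1-r<1/2$. Their sizes have exponential tails [15, Theorems 6.75 and 11.11], so $\mathbb E(\kappa_i^{\max})^2\le C$. By Markov's inequality, all states are $A$-diffuse except with probability $C/A$. Hence

$$\mathbb E\,n\le\mathbb E\,n_A+CN/A ,\tag{13}$$

and Theorem 1 gives $\mathbb E\,n=o(N)$.

Suppose that $d\to0$ along a subsequence. Take a local limit of the phases, thresholds and $g$ at the fixed load $\epsilon_*$. It has no broken springs and satisfies (P1) and (P2), which are all that Lemma 5 needs.

On the torus, the filled field $g$ has mean 1 on vertical springs. By Eq. (5), the broken springs contribute $o(1)$ to the expectation of this mean. The mean is therefore 1 in the limit, and $g=\Phi_\xi$ with $\xi\ne0$ on a set of components of positive measure.

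In almost every component the phases and thresholds keep their product law. The corrector constructed from the phases alone is equilibrated and lies in $a(\xi)+\mathcal P$, so it equals $\Phi_\xi$. Stability requires $\epsilon_*|\Phi_\xi|\le t_b$ on fragile springs. Given the phases, $t_b$ is independent of $\Phi_\xi$ and can be arbitrarily small. Thus $\Phi_\xi=0$ on all fragile springs.

It follows that $k\Phi_\xi$ is a constant multiple of $\Phi_\xi$. Both $\Phi_\xi$ and $a(\xi)$ are then orthogonal to $\mathcal P$ in the unweighted product, so they are equal. Fragile springs of both orientations occur, and hence $\xi=0$. This contradiction proves $\liminf d>0$.

Finally, $\bar s=dN/\mathbb E\,n\to\infty$. Avalanches of size at most $S$ carry a fraction of at most $S/\bar s$ of the expected damage. ∎

### E. Effect of in-plane loading

Here $\alpha=1$ and $\beta=\infty$. A connected set of $j$ breakable elements requires at least $cj$ fragile sites, and at most $C^j$ such sets contain a given element. For $r$ close to 1, therefore, $\mathbb E(\kappa_i^{\max})^4$ is bounded uniformly in $L$, and it tends to zero as $r\to1$. The same bound holds in each component, and Eq. (13) remains valid.

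#### 1. The constitutive behaviour

Let $k^0$, $\mathsf C_0$ and $\mathsf S_0$ refer to the undamaged network.

**Lemma 8.** *On the torus,*

$$\sum k(g-a)^2\le W_0-W\le C\sum\kappa_i .$$

*In each component,*

$$\langle k(\Phi_\xi-a(\xi))^2\rangle\le\xi\cdot(\mathsf C_0-\mathsf C)\xi\le C|\xi|^2\langle\kappa\rangle .$$

*Proof.* Let $\delta=g-a$, filled. The stress $k^0a$ is equilibrated on the complete lattice, and $kg$ is equilibrated on the damaged one. By Eq. (5),

$$\sum k\delta^2=-\sum ka\delta=\sum_{\rm broken}k^0a\delta\le C\Big(\sum\kappa_i\Big)^{1/2}\Big(\sum k\delta^2\Big)^{1/2}.$$

Also $W_0-W=\sum_{\rm broken}k^0a^2+\sum k\delta^2$. These give the first statement. If a crack is too large to be filled, then $\sum\kappa_i\ge N$ for large $L$ and the upper bound is immediate. The same calculation with averages gives the second statement. ∎

By Hölder's inequality and the fourth-moment bound,

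$$\mathbb E\sum\kappa_i\le CNd^{3/4},\qquad\langle\kappa\rangle\le Cd_\mu^{3/4},\tag{14}$$

where $d_\mu$ is the density of broken springs in the component.

For $\epsilon_*\le1$, the expected number of vertical fragile springs with threshold below $\epsilon_*/2$ is at least $c\epsilon_*N$. At load $\epsilon_*$, each is either broken or has $|g_b-a_b|>1/2$. Lemma 8 and Eq. (14) give $c\epsilon_*\le d+Cd^{3/4}$, so

$$d\ge c\,\epsilon_*^{4/3}.\tag{15}$$

#### 2. Avalanche distribution

By Proposition 7 and Eq. (11), a component that contains active springs must satisfy

$$(t\cdot qt)(t\cdot q't)=\lambda\,\mathsf S(t)\qquad\text{for all unit }t .\tag{16}$$

The constant λ is non-zero, because $q$ and $q'$ are non-zero. Since $\mathsf S(t)>0$, the tensor $q'$ must be definite.

*Proof of Theorem 2(b).* Here $J_b=\{b\}$. For active springs, Eq. (7) shows that $m^b$ is a positive multiple of $\mathbf 1_b$, with coefficient bounded above and below. We can therefore choose the weights in Eq. (12) so that $m$ is proportional to $m'$. Equation (16) then says that $\mathsf S(t)$ is the square of a quadratic form.

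This is false for $\mathsf S_0(t)$. Its quadratic square root would be definite and invariant under the symmetries of the square. That root would be a multiple of $|t|^2$, which forces isotropy.

The squares of quadratic forms make up a closed set. By Lemma 8, $\mathsf S$ is uniformly close to $\mathsf S_0$ in all components once $r$ is close to 1. No component can then contain active springs. Equations (9) and (13) give $\mathbb E\,n=o(N)$ as before, and Eq. (15) gives $\liminf d>0$. ∎

*Proof of Theorem 3.* In a component, define the tensor $q_b$ by $q_b\cdot\sigma=(\Phi_{\mathsf S\sigma})_b$. It gives the strain of $b$ under the macroscopic stress σ, and $q'=\langle\chi w'q_b\rangle$.

Call an intact spring *regular* if it lengthens under uniaxial tension along its axis and shortens under uniaxial tension normal to its axis. Suppose that regular active springs of some orientation had positive density. Taking $w'$ to be their indicator would make $q'$ indefinite, contrary to Eq. (16). Thus no active spring is regular.

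In the undamaged network the two strains are $1/E$ and $-\nu/E$, where $E$ is Young's modulus. If $d_\mu$ is small, $\mathsf S$ is close to $\mathsf S_0$ by Lemma 8. An irregular spring must then have $|\Phi_\xi-a(\xi)|\ge c$ for one of finitely many bounded strains ξ. Lemma 8, Eq. (14) and Chebyshev's inequality give

$$\langle\chi\rangle\le Cd_\mu^{3/4}.$$

This also holds when $d_\mu$ is not small, after enlarging $C$. The constant does not depend on $A$, $K$ or $\epsilon_*$.

Let $\epsilon_*\le1$, and pass to a subsequence along which $d$ and $\mathbb E\,n/N$ converge. Below, $d$ denotes the limit. Damage increases with load and μ has mass at most $\epsilon_*$. Jensen's inequality therefore bounds the μ-integral of the active density by $C\epsilon_*d^{3/4}$.

Now use $\gamma_b\le|a_b|+|g_b-a_b|$, the Cauchy–Schwarz inequality, Lemma 8 and Eq. (14). They give

$$\limsup\frac1N\,\mathbb E\int_0^{\epsilon_*}\!d\epsilon\sum_b\chi_b\gamma_b\le C\epsilon_*d^{3/4}.$$

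With $\Theta=1$, the first term of Eq. (9) is at most $C\epsilon_*^2d^{3/4}$. Let $K\to\infty$ in Eq. (9), and then $A\to\infty$ in Eq. (13). We obtain $\lim\mathbb E\,n/N\le C\epsilon_*d^{3/4}$. With Eq. (15), this gives

$$\liminf\bar s\ge c\,d^{1/4}/\epsilon_*\ge c\,\epsilon_*^{-2/3}.$$

Jensen's inequality then gives

$$\liminf\frac1N\sum_ss^4\,\mathbb E\,n(s)\ge\liminf d\,\bar s^{\,3}\ge c\,\epsilon_*^{-2/3}.$$

The left side is non-decreasing in $\epsilon_*$, while the right side diverges as $\epsilon_*\to0$. The left side is therefore infinite for every $\epsilon_*>0$. Since $n\le4N$, the fourth moment of $P(s)$ diverges. ∎

## IV. CONCLUSIONS

The value $\tau=2$ separates two kinds of fracture in the antiplane network. As long as the cracks remain diffuse, an exponent above 2 is possible only when the damage density vanishes with system size. Extensive damage forces a diverging mean avalanche size. This holds for any mismatch between the phases, and for each phase separately.

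With a percolating unbreakable phase, the second alternative always occurs. The ductile regime is critical over the whole range $1/2<r<1$, with no tuning of the composition or the load. The same is true of anisotropic central-force networks with a dilute fragile phase.

Isolating the fragile regions does not bound the avalanches. Even in the isotropic network, when the fragile springs form only small clusters, elastic coupling between the clusters makes the cutoff diverge.

## V. DISCUSSION

The exponents 2.3 and 1.75 measured in Ref. [1] lie on the two sides of the boundary found here, and the lower one occurs where damage is widespread. The fibre bundle values $5/2$ and $9/4$ [3,4] both exceed 2, so neither can describe the solids of Theorem 2. The reason is that a failure in a bundle spreads a finite total load over the survivors. In a network the load increments decay as the inverse square of the distance, and their sum diverges. The alternative of vanishing damage agrees with the scaling theory of Shekhawat, Zapperi and Sethna [17] for single-phase fuse networks.

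The mechanism is the marginal stability proposed in Refs. [8–10]. What is new is its proof for a fracturing network, with an interaction that evolves with the damage. The proof of Theorem 1 also allows a stationary set of springs to be broken from the outset. It therefore constrains porous solids in the same way. This is consistent with the conjecture of Ref. [1] that porosity lowers the exponent, but does not prove it.

Our results have three limitations. First, they give neither the value of τ nor a rate of divergence, and they do not establish or locate the two transitions. Second, they use the simultaneous removal of overloaded springs, as in Ref. [1]. Third, for the isotropic network we have not proved $\tau\le2$. The obstruction is Eq. (16), which would require every active spring to change length in the same sense under tension in every direction. It is the lattice counterpart of the absence of interaction between centres of dilatation in an isotropic solid [16]. We expect that this coincidence does not occur, but have only bounded the density of such springs.

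The results can be tested by varying $L$ at fixed composition, with a strain step small enough to separate avalanches. If the ductile distribution has the form $s^{-\tau}e^{-s/s_c}$ with $1<\tau<2$, then $s_c$ must grow without bound, and the number of avalanches per broken spring must fall as $s_c^{\tau-2}$.
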